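\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip{\bf #1}}
\begin{document}

\begin{Large}
\centerline{On two extremal problems for pseudolines}
\end{Large}

\vspace*{2ex}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} By nesting many star polygons about one center, we solve
the four-in-a-row orchard problem for pseudolines asymptotically, and
improve the lower bound on the number of pseudoline arrangements.

\begin{quote}
\ldots\ the examples of topological configurations presented so far have
been ad hoc, obtained essentially through (lots of) trial and error.

--- B.~Gr\"unbaum, {\em Configurations of Points and Lines}\/ (2009)
\cite{G2}, page~165
\end{quote}

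{\bf Introduction.}
Large extremal arrangements of pseudolines are usually cut from a periodic
pattern of lines. Many pairs of lines must then cross near the edge, where
the pattern has thinned out, and the parallel lines must cross somewhere
too. A fixed fraction of all crossings is wasted. We show that this loss
can be avoided, and apply the construction to two old questions.

Question~1 is the orchard problem for pseudolines: how many points can each
lie on $k$ of $n$ pseudolines? We settle the first open case, $k=4$.
The answer is $(\frac1{14}+o(1))n^2$, whether or not five pseudolines are
allowed to meet. Question~2 asks for the number of simple arrangements of
$n$ pseudolines. We raise the lower bound from $2^{0.2721n^2}$ to
$2^{0.288n^2}$. We also obtain lower bounds for Question~1 for every $k$,
and deduce that the Szemer\'edi--Trotter constant for pseudolines is at
least $3/2$. We do not determine the constants in Question~1 for $k\ge5$,
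nor the constant in Question~2.

The construction grows out of the double stars of Elkies~\cite{Elkies}.
He nests two $N$-point stars and chooses their sizes so that a ring of $N$
crossings of one falls on a ring of crossings of the other. When the edges
are straight, at most two rings can be matched. When they may bend, we can
nest as many stars as we like and match rings throughout, so that almost the
whole arrangement looks locally like a prescribed periodic pattern.

We begin with definitions and the earlier bounds. Next we give a criterion
for nested stars to form a pseudoline arrangement, and use it to wind a
periodic pattern around the center. Theorem~1, on Question~1, follows at
once. Theorem~2, on Question~2, needs in addition a computation with random
lozenge tilings. We close with some questions and an account of our sources.

\head{Definitions of $\tilde t_k$, $\tilde T_k$ and $B_n$; earlier bounds.}
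A pseudoline is a simple closed curve in the real projective plane that does
not separate it. In an {\em arrangement}, any two pseudolines have exactly
one common point, and cross there. Let $t_m$ be the number of points on
exactly $m$ of them. The arrangement is {\em simple}\/ if $t_m=0$ for all
$m>2$. Any multiple point can be broken into double points by a change
inside a small disc.

Let $\tilde T_k(n)$ be the largest value of $\sum_{m\ge k}t_m$ for $n$
pseudolines, and $\tilde t_k(n)$ the largest value of $t_k$ when no $k+1$ of
them meet. Thus $\tilde t_k(n)\le\tilde T_k(n)$. By duality \cite{Goodman},
these are also the answers to the problem of planting $n$ trees in many
curved rows of~$k$.

{\bf Question 1}\/: {\em How large are $\tilde t_k(n)$ and $\tilde T_k(n)$?}

The pseudoline form of the orchard problem goes back to \cite{G1,BGS}.
Unless all the pseudolines are concurrent, Euler's formula gives Melchior's
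inequality $t_2\ge3+\sum_{m\ge4}(m-3)t_m$. Since
$\binom n2=\sum_m\binom m2t_m$, it follows that for $k\ge3$ and large $n$
\be
\tilde T_k(n)\le\frac{n(n-1)}{k^2+k-6}.
\label{eq:upper}
\ee
For $k=3$, points on cubic curves show that the constant $1/6$ is
sharp~\cite{BGS}. For $k=4$ the constant is $1/14$, as Brass~\cite{Brass}
observed for straight lines. Lattice constructions such as Pal\'asti's
\cite{Palasti} give a smaller multiple of $n^2$. For straight lines with no
five concurrent, Erd\H{o}s conjectured that $t_4=o(n^2)$, and Solymosi and
Stojakovi\'c \cite{SS} found examples with $t_4=n^{2-o(1)}$.

Let $B_n$ be the number of combinatorial types of simple arrangements of $n$
pseudolines. The usual conventions (labelled or not, affine or projective)
differ by factors $2^{O(n\log n)}$, which will not matter.

{\bf Question 2}\/: {\em How large is $(\log_2B_n)/n^2$?}

The lower bound $1/6$ of Knuth \cite{Knuth} was raised to $0.1887$ by Felsner
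and Valtr \cite{FV}, to $0.2083$ by Dumitrescu and Mandal \cite{DM}, and to
$0.2721$, with extensive computer enumeration, by Cort\'es K\"uhnast,
Dallant, Felsner and Scheucher \cite{CDFS}. The last is the best published
bound that we know. The upper bound is about $0.65$ \cite{Dallant}.

Both $\tilde t_k(n)$ and $B_n$ are nondecreasing in $n$, since we can add a
pseudoline that runs beside an old one and avoids all crossings. So for
asymptotic lower bounds it suffices to treat all large $n$ in one arithmetic
progression.

\head{Nested stars with curved edges.}
Regard the projective plane as a disc with opposite boundary points
identified. Use polar coordinates $(\theta,s)$, where $\theta\in\R/\Z$ and
the boundary is $s=S$. We think of the radius $s$ as time.

Fix an integer $J$, an odd integer $N$, and times $0<s_1<\dots<s_J<S$. For
each $i\le J$ let $a_i,b_i:[s_i,S]\to\R$ be continuous piecewise linear
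functions with $a_i(s_i)=b_i(s_i)$. We call them {\em arms}. The graphs
$\theta=a_i(s)$ and $\theta=b_i(s)$ together form one curve, and the $i$-th
{\em star}\/ consists of the $N$ rotations of this curve by multiples of
$1/N$. We impose three conditions.

\begin{itemize}
\item[(a)] While the stars $1,\dots,j$ are present, the speeds satisfy
$$a_j'\le\dots\le a_1'\le b_1'\le\dots\le b_j'.$$
\item[(b)] No two arms agree modulo $1/N$ throughout an interval of time.
\item[(c)] The $2J$ values $a_i(S),b_i(S)$ are distinct modulo $1/N$, and
$b_i(S)-a_i(S)=\frac12$ for each $i$.
\end{itemize}

{\bf Lemma.} {\em Under these conditions the $J$ stars form an arrangement
of $JN$ pseudolines.}

{\em Proof.} The width $b_i-a_i$ is nondecreasing, is positive after time
$s_i$, and ends at $\frac12$. Hence each curve is a simple arc joining
opposite boundary points.

Take two of the curves, with rotated arms $a,b$ and $\hat a,\hat b$, the
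second starting no earlier than the first. From the time it starts, consider
the real intervals
$$
I_1(s)=[\hat a-b,\ \hat b-b],\qquad I_2(s)=[\hat a-a,\ \hat b-a].
$$
The curves meet at time $s$ exactly when an endpoint of $I_1(s)$ or $I_2(s)$
is an integer. Each interval begins as a point, and by (a) its endpoints
only move outward. No endpoint rests at an integer: this follows from (b),
except for two rotations of the same arm, whose difference is a constant
non-integer. So each integer in $I_1(S)$ or $I_2(S)$ gives one meeting, and
there are no others.

By (c), the intervals $I_1(S)$ and $I_2(S)$ are adjacent, have length
$\frac12$ each, and have no integer endpoint. Together they contain exactly
one integer. The curves therefore meet once. They cross there, because
their ends alternate on the boundary. \hfill$\Box$

\head{Winding a periodic pattern around the center.}
Let $v_1,\dots,v_k$ ($k\ge2$) be pairwise nonparallel primitive vectors in
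$\Z^2$, and put
$$A=\sum_{c<d}|\det(v_c,v_d)|.$$
A {\em pattern}\/ $\Pi$ with these directions is a union of $k$ families of
lines. The $c$-th family is any translate of the set of lines in direction
$v_c$ that meet $\Z^2$. The pattern has $A$ crossing pairs per unit area.

Let $Q$ be a parallelogram whose sides are vectors of $\Z^2$, and let $D$ be
its area. A {\em copy of $Q$}\/ in an arrangement is a topological embedding
of $Q$ under which the arrangement pulls back to exactly $\Pi\cap Q$. The
next statement says that such copies can hold almost all of the $\binom n2$
crossing pairs.

{\bf Proposition.} {\em For each $\epsilon>0$ there is a $J$ such that, for
all large odd $N$, some arrangement of $n=JN$ pseudolines contains at least
$(1-\epsilon)\,n^2/(2AD)$ copies of $Q$ with disjoint interiors.}

{\em Proof.} After a unimodular change of coordinates and some changes of
sign, we may assume that $v_c=(q_c,p_c)$ with $p_c>0$, and that the numbers
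$\sigma_c=q_c/p_c$ increase with $c$. The $c$-th family then consists of the
lines
$$x=\sigma_cy+\xi_c+m/p_c\qquad(m\in\Z)$$
for some constant $\xi_c$. Put $P=\sum_c p_c$. Implied constants below
depend only on $\Pi$ and $Q$, and on $J$ where this is indicated.

We build the stars from the center outward. Stage $j$ (for $j=1,\dots,J$)
begins with the birth of star $j$, and consists of a short {\em adjustment}\/
followed by a {\em run}\/ of duration $\tau_j$. During this stage we number
the $2j$ arms in the order in which they appear in~(a).

{\em The adjustment.} In one unit of time, move the $r$-th arm at constant
speed by an amount in $[r/N,(r+1)/N)$. The speeds increase strictly with
$r$, so (a) and (b) hold. We can bring each arm to any prescribed residue
modulo $1/N$ in this way, and each width grows by at most $2J/N$.

{\em The run.} Let $\mu=\lfloor2j/P\rfloor$. If $\mu=0$, give the $r$-th arm
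speed $r$. Otherwise give the first $\mu p_1$ arms speed $\sigma_1$, the next
$\mu p_2$ arms speed $\sigma_2$, and so on. Fewer than $P$ {\em spare}\/ arms
remain at the end; give them speed $\sigma_k$ too. Use the adjustment to
start the $\mu p_c$ arms of the $c$-th group at the residues
$$\frac{\xi_c+m/p_c}{\mu N}\qquad(0\le m<\mu p_c),$$
and the spare arms at distinct residues not already used. Again (a) and (b)
hold. Put $x=\mu N\theta$, and let $y$ be $\mu N$ times the time since the
run began. In these coordinates the run is a cylinder of circumference
$\mu N$ and height $\mu N\tau_j$. It carries the pattern $\Pi$, together
with fewer than $PN$ segments from the spare arms.

{\em The durations.} For $i\le j$ let $g_j(i)$ be the value of $b_i'-a_i'$
during run $j$. Then $0\le g_j(1)\le\dots\le g_j(j)$ and $g_j(j)>0$. Take
$J\ge3$, put $\omega_i=\frac12-i/J^2$, and define $\tau_J,\dots,\tau_1$ in
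turn by
\be
\sum_{j\ge i}\tau_j\,g_j(i)=\omega_i\qquad(1\le i\le J).
\label{eq:abel}
\ee
These numbers do not depend on $N$. They are positive, since $\omega_J>0$
and for $i<J$
$$
\tau_ig_i(i)=\omega_i-\sum_{j>i}\tau_jg_j(i)
\ \ge\ \omega_i-\sum_{j>i}\tau_jg_j(i+1)=\omega_i-\omega_{i+1}>0 .
$$

{\em Closing up.} After the last run, the width of star $i$ lies between
$\omega_i$ and $\omega_i+2J^2/N$. Write it as $\frac12-e_i$. If $N>2J^4$,
then $0<e_1<\dots<e_J$. In a final unit of time, move $a_i$ by
$\delta_i-e_i/2$ and $b_i$ by $\delta_i+e_i/2$, where the $\delta_i$ are
small and generic. The speeds are strictly ordered as in (a). Since $N$ is
odd, (c) holds as well. By the Lemma we have an arrangement of $JN$
pseudolines.

{\em Counting the copies.} Let $E_j$ be the sum, over all pairs of arms, of
the absolute difference of their speeds in run $j$. We evaluate it in two
ways. For $i'<i$, the four pairs consisting of an arm of star $i'$ and an arm
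of star $i$ contribute $2g_j(i)$ in all, by (a). Hence
$E_j=\sum_{i\le j}(2i-1)g_j(i)$, and (\ref{eq:abel}) gives
$$
\sum_{j\le J}\tau_jE_j=\sum_{i\le J}(2i-1)\omega_i=\frac{J^2}2-O(J),
\qquad
\sum_{j\le\sqrt J}\tau_jE_j\le\frac J2 .
$$
On the other hand $p_cp_d|\sigma_c-\sigma_d|=|\det(v_c,v_d)|$, so
$E_j=A\mu^2+O(\mu)$ when $\mu\ge1$.

Tile the $(x,y)$ plane by translates of $Q$, and cut the cylinder of run $j$
open into a rectangle. The rectangle contains $\mu^2N^2\tau_j/D-O_J(N)$
whole tiles. Each spare segment meets $O(\mu N\tau_j+1)$ tiles, so together
they spoil $O(\mu N^2\tau_j+N)$ of them. The remaining tiles are copies of
$Q$, and their number is at least
$$\frac{N^2\tau_jE_j}{AD}\bigl(1-O(1/\mu)\bigr)-O_J(N).$$
Summing over $j>\sqrt J$, we obtain at least
$$\bigl(1-O(J^{-1/2})\bigr)\frac{J^2N^2}{2AD}-O_J(N)$$
copies. Now take $J$ large, and then $N$. \hfill$\Box$

\head{Orchards.}
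Let all $k$ families pass through $\Z^2$, and let $Q$ be the unit square
centered at the origin. Each copy of $Q$ has a $k$-fold point at its center.
Break up every other multiple point of the arrangement into double points.
Then no $k+1$ pseudolines meet, and so
\be
\tilde t_k(n)\ge\Bigl(\frac1{2A}-o(1)\Bigr)n^2 .
\label{eq:lower}
\ee
The four directions $(1,0)$, $(0,1)$, $(1,1)$, $(1,-1)$ have $A=7$, and for
these (\ref{eq:lower}) meets the upper bound (\ref{eq:upper}).

For large $k$, take the $k$ shortest primitive vectors, one from each pair
$\pm v$. Primitive vectors are equidistributed with density $6/\pi^2$. If
the longest one chosen has length $R$, then $k\sim3R^2/\pi$ and
$$
A\sim\frac18\Bigl(\frac6{\pi^2}\Bigr)^2\Bigl(\frac{R^3}3\Bigr)^2
\int_0^{2\pi}\!\!\int_0^{2\pi}|\sin(\phi-\psi)|\,d\phi\,d\psi
=\frac{4R^6}{\pi^3}\sim\frac{4k^3}{27}.
$$
Suppose that $m$ points and $n$ pseudolines always have at most
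$C(mn)^{2/3}+m+n$ incidences. Apply this to the $k$-fold points just
constructed and let $n\to\infty$. We find $C\ge(k-1)(2A)^{-1/3}$, and the
right side tends to $3/2$ as $k\to\infty$. Altogether we have proved:

\medskip
{\bf Theorem~1.} {\em As $n\to\infty$,
$$\tilde t_4(n)\sim\tilde T_4(n)\sim\frac{n^2}{14}.$$
For every $k\ge3$ the bound (\ref{eq:lower}) holds, for any choice of $k$
directions. Any Szemer\'edi--Trotter bound $C(mn)^{2/3}+m+n$ that is valid
for pseudolines has $C\ge3/2$.}
\medskip

Thus no argument that applies to pseudolines can lower the constant $1/14$
in Erd\H{o}s's problem. As for $C$, the lattice constructions with straight
lines give about $1.27$ \cite{BST}, while the crossing-number proof, which
applies to pseudolines, allows $C=2.44$ \cite{Ackerman}.

Table~1 lists the coefficients of $n^2$ in (\ref{eq:lower}) and
(\ref{eq:upper}) for small $k$. We start from $v_1=(1,0)$, $v_2=(0,1)$ and add
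one direction at a time.
$$
\begin{array}{c|cccccc}
k&3&4&5&6&7&8\\ \hline
v_k&(1,1)&(1,-1)&(1,2)&(2,1)&(1,3)&(2,3)\\
\text{lower}&1/6&1/14&1/28&1/48&1/80&1/118\\
\text{upper}&1/6&1/14&1/24&1/36&1/50&1/66
\end{array}
$$
\centerline{Table 1}

\head{Rerouting the four-direction pattern.}
For Question~2 we use the same four directions, in new coordinates and with
the families translated so that no three lines meet. The pattern consists of
the grid lines $X\in\Z$ and $Y\in\Z$, the {\em rising}\/ lines
$Y-X\in2\Z+\xi$, and the {\em falling}\/ lines $X+Y\in2\Z+\xi'$, with
$\xi,\xi'$ generic. Its lattice of periods is
$\{(X,Y)\in\Z^2:X+Y\text{ even}\}$. For even $M$ the square $Q=[0,M]^2$ has
$D=M^2/2$, so the Proposition supplies $(1-\epsilon)n^2/(7M^2)$ copies of it.
Make the arrangement simple outside these copies.

Suppose that we redraw the arcs in one copy, keeping their ends fixed, so
that any two still meet at most once, at a crossing. Whether two arcs cross
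is determined by their ends, so we again have a pseudoline arrangement. The
copies can be redrawn independently. Call two redrawings different if the
order of the crossings along some grid line differs. If $Q$ has at least
$2^{hM^2}$ different simple redrawings, then
\be
\log_2B_n\ge\bigl(h/7-o(1)\bigr)n^2 .
\label{eq:h}
\ee

We keep the grid lines fixed. A {\em rising system}\/ is a family of disjoint
curves, each passing from cell to cell by steps north and east. Several
curves may use the same cell or cross the same edge. We record only the
cells that each curve visits. {\em Falling systems}, with steps south and
east, are defined likewise. We use only systems that agree with the straight
lines outside $Q$ and near its boundary.

Given one system of each kind, we must choose on every edge how to interleave
the rising curves with the falling ones. We then join the chosen points by a
segment in each cell. We allow any interleaving that obeys the following
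rule, and its mirror image in the line $X=Y$ for horizontal edges:
\begin{quote}
If a rising and a falling curve both cross a vertical edge, and both also
cross the next vertical edge to the east in the same row, then on the first
of these edges the rising curve is the lower one.
\end{quote}
A straight rising or falling line turns in every cell. So the rule says
nothing near the boundary of $Q$, and there we keep the original drawing.

Every such choice is a valid simple redrawing. We need only check that a
rising and a falling curve cross just once. Any two cells common to both lie
in one row or one column, so the common cells form a single block of
consecutive cells in a row or column. If there is only one cell, the two
segments in it cross once. Otherwise, by symmetry, suppose that the block
lies in a row. The rising curve is below the falling one at the west end of
the block, and above it at the east end. By the rule it is below on every
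shared edge except perhaps the last. Hence the order changes exactly once.

The choices on different edges are independent. To count those on a vertical
edge, say that a system {\em turns}\/ there if it has a curve that crosses the
edge and does not continue straight across the cell to the east. Since the
curves of a system are disjoint, this happens exactly when the highest rising
curve turns north, or the lowest falling curve turns south, respectively.
Begin with all the rising curves below all the falling ones.
\begin{itemize}
\item If both systems are present on the edge and at least one turns, we may
exchange the highest rising curve with the lowest falling curve. This gives
$2$ choices.
\item If one system turns and the other has at least two curves on the edge,
the turning curve may also pass the second of these. This gives $3$ choices.
\item If the previous case holds both ways round, there are at least
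$5>2(3/2)^2$ choices.
\end{itemize}
Suppose that the two systems are random and independent. Suppose also that
each is present on the edge with probability $\alpha$, turns there with
probability $\beta$, and has at least two curves there with probability
$\gamma$. Then the expected binary logarithm of the number of choices is at
least
\be
\kappa=\beta(2\alpha-\beta)+2\beta\gamma\log_2\tfrac32 .
\label{eq:kappa}
\ee

\head{Random lozenge tilings and the number of arrangements.}
Let $L$ be even, and consider the rising systems that agree with the straight
one outside an $L\times L$ square. Numbering the regions between consecutive
curves gives a height function on the grid points, monotone in each variable.
These functions correspond in the usual way to the lozenge tilings of a
simply connected region, with one lozenge for each crossing. Say that a
lozenge has type 1, 2 or 3 according as the crossing is rising with vertical,
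rising with horizontal, or vertical with horizontal. There are $2L^2+O(L)$
lozenges, and the three types occur in the limiting proportions
$(\rho_1,\rho_2,\rho_3)=(\frac14,\frac14,\frac12)$. The boundary heights stay
within a bounded distance of a linear function, which is therefore the limit
shape. We use three known facts about such regions as $L\to\infty$.

\begin{itemize}
\item[(i)] The natural logarithm of the number of tilings, divided by the
number of lozenges, tends to $\pi^{-1}\sum_r\Lambda(\pi\rho_r)$, where
$\Lambda(x)=-\int_0^x\ln|2\sin u|\,du$ \cite{CKP}. Here the limit is $G/\pi$,
where $G=0.9159655\ldots$ is Catalan's constant.

\item[(ii)] Near each interior point, a uniformly random tiling converges to
the ergodic Gibbs measure with the proportions $\rho_r$ \cite{Aggarwal}.
Hence the expected number of occurrences of a fixed cluster of lozenges,
divided by the number of lozenges, tends to its Gibbs probability.

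\item[(iii)] The Gibbs probabilities are determinants \cite{Kenyon,KOS}, as
follows. Color the unit triangles black and white. For a path from a black
triangle $B$ to a white triangle $W$, multiply by $u_r$ at each
black-to-white step and divide by $u_r$ at each white-to-black step, where
$r$ is the type of the lozenge formed by the two triangles of the step. The
resulting monomial $m(B,W)$ does not depend on the path. Let $\av m$ be the
mean of $m/(u_1+u_2+u_3)$ over the torus $|u_1|=|u_2|=1$, $|u_3|=\sqrt2$.
(These radii are the sides of a triangle with angles $\pi\rho_r$.) Then
lozenges $B_1W_1,\dots,B_lW_l$ all occur with probability
$\det\av{m(B_i,W_j)}$.
\end{itemize}

The means that we need are elementary. Averaging first over $u_3$ gives
$$
\av{u_3(u_1/u_2)^l}=\frac1{2\pi}\int_{\pi-\pi\rho_3}^{\pi+\pi\rho_3}
\Bigl|\frac{u_1}{u_2}\Bigr|^le^{il\phi}\,d\phi ,
$$
and likewise with the indices permuted. Also $\sum_r\av{u_rm}=0$ for any
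nonconstant monomial $m$ of degree $0$. Therefore $\av{u_r}=\rho_r$ and
$$
\av{u_1u_3/u_2}=\av{u_2u_3/u_1}=-\tfrac1\pi,\qquad
\av{u_1u_2/u_3}=-\tfrac1{2\pi},\qquad\av{u_3u_1^2/u_2^2}=0,
$$
$$
\av{u_1^2/u_2}=\av{u_2^2/u_1}=\lambda,\qquad\text{where }
\lambda=\tfrac1\pi-\tfrac14 .
$$

The rising system is present on a vertical edge when a lozenge of type~3 is
followed along the vertical line by one of type~1. It has at least two curves
there when the types run $3,1,1$. It turns there when a curve cuts a triangle
from the northwest corner of the cell to the east, that is, when three
lozenges form a unit hexagon in one specified orientation. There are two
lozenges for each vertical edge, so the limiting frequencies are
\begin{align*}
\alpha&=2\begin{vmatrix}1/2&-1/\pi\\1/4&1/4\end{vmatrix}
 =\frac14+\frac1{2\pi}=0.409154\ldots,\\
\beta&=2\begin{vmatrix}1/4&-1/(2\pi)&1/4\\1/2&1/4&-1/\pi\\-1/\pi&1/4&1/2\end{vmatrix}
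 =\frac18+\frac1{2\pi}-\frac1{\pi^3}=0.251903\ldots,\\
\gamma&=2\begin{vmatrix}1/2&-1/\pi&0\\1/4&1/4&\lambda\\ \lambda&1/4&1/4\end{vmatrix}
 =0.082240\ldots .
\end{align*}
The Gibbs measure is invariant under a half-turn and under exchanging types
1 and~2. So the same frequencies hold for horizontal edges, and for falling
systems. In (\ref{eq:kappa}) they give $\kappa=0.166916\ldots$.

These frequencies are averages over a square, so one more step is needed
before we multiply them. Take $M$ a large multiple of $L$. Divide the plane
into $L\times L$ blocks, and choose the rising system uniformly and
independently in each block that lies well inside $Q$. Do the same for the
falling system, but translate its blocks, together with its straight lines,
by a vector $d\in\{0,\dots,L-1\}^2$.

At each edge, our lower bound for the expected logarithm is a linear
combination of products of a probability for the rising system and one for
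the falling system. Sum over the edges and average over $d$. Apart from
$O(LM)$ edges near the boundary of $Q$, each product is then replaced by the
product of the two block averages. There are $2M^2+O(M)$ edges. Hence for
some $d$ the expected logarithm of the number of allowed interleavings is at
least $(2\kappa-o(1))M^2$, where $M\to\infty$ and then $L\to\infty$. We fix
this $d$, and with it the pattern.

By (i), the number of pairs of systems is $\exp((4G/\pi-o(1))M^2)$. By the
inequality of the arithmetic and geometric means, we may take $h$ in
(\ref{eq:h}) to be any number less than
$$
\frac{4G}{\pi\ln2}+2\kappa=1.68253\ldots+0.33383\ldots=2.01636\ldots .
$$
One seventh of this is $0.28805\ldots$, and we conclude:

\medskip
{\bf Theorem~2.} {\em For all sufficiently large $n$ there are at least
$2^{0.288\,n^2}$ simple arrangements of $n$ pseudolines.}
\medskip

The Proposition applies to any number of directions, so a better count of
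redrawings for any pattern would at once improve Theorem~2. For Question~1,
the number $A$ is the area of the convex lattice $2k$-gon with sides
$\pm v_c$. Is the limit of $\tilde t_k(n)/n^2$ always $1/(2A)$ for the best
choice of directions? Theorem~1 says that it is for $k=4$. The next case
would give $\tilde t_5(n)\sim n^2/28$.

\head{Account and acknowledgements.}
The idea of nesting stars and matching their rings is taken from Elkies
\cite{Elkies}, who also suggests trying three or more stars. The closest
earlier work on pseudolines that we know is that of Berman \cite{Berman} and
of Lund, Purdy and Smith \cite{LPS}. Following a suggestion of Eppstein, they
draw dihedrally symmetric arrangements as beams in a kaleidoscope. Equation
(\ref{eq:abel}) is a discrete form of Abel's integral equation, which plays
the same part for surfaces of revolution whose geodesics are all closed.
Counting arrangements by redrawing patches of a lattice pattern is the method
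of \cite{DM,CDFS}, and lozenge tilings were used for this purpose in
\cite{FV}. The description of four-direction tilings by two systems of paths
on a square grid is due to Elnitsky \cite{Elnitsky} and to Destainville,
Mosseri and Bailly \cite{DMB}. For the least area of a convex lattice
polygon, including the estimate $4k^3/27$, see B\'ar\'any and Tokushige
\cite{BT}.

\end{document}
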